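\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\Nnorm}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1\right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\Nt}{\mathcal{N}}
\newcommand{\Ct}{\mathcal{C}}
\newcommand{\Ht}{\mathcal{H}}
\newcommand{\xx}{\bm{x}}
\newcommand{\Ind}{\mathbf{1}}
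\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of the isometric renorming theorem]{A short proof of the isometric renorming theorem for greedy-type bases, with applications to the Haar system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albiac, Ansorena, Berasategui and Bern\'a proved that a bidemocratic quasi-greedy basis whose fundamental function has the lower regularity property acquires Property~(A) under an equivalent norm, and that the basis becomes $1$-greedy if it is also unconditional. We prove this theorem directly from the definitions. The norm is given by one formula, and Property~(A) comes from one algebraic identity. The argument needs no regularity, no duality theorem for quasi-greedy bases and no embedding into a Lorentz space. For unconditional bases we add a second, independent proof, which makes the basis and its dual basis $1$-greedy at the same time. In particular, the Haar systems of $L_p$ and $L_{p'}$, $1<p<\infty$, are $1$-greedy for a pair of mutually dual equivalent norms.
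\end{abstract}

\maketitle

\section{Introduction and Background}\noindent
Greedy approximation with respect to a basis of a Banach space follows a simple rule: to approximate a vector by $m$ terms, keep the $m$ terms of its expansion with the largest coefficients. The basis is \emph{$C$-greedy} if the resulting error never exceeds $C$ times the error of any other $m$-term approximant, and it is \emph{greedy} if this happens for some $C$. Konyagin and Temlyakov \cite{KT} identified the greedy bases as those that are both unconditional and democratic.

The extreme case $C=1$ was described by Albiac and Wojtaszczyk \cite{AW}. It amounts to suppression $1$-unconditionality together with \emph{Property~(A)}, which says that a coefficient of maximal modulus can be moved to a vacant position, with any sign, without altering the norm. They asked whether $L_p$, $1<p<\infty$, has an equivalent norm for which the normalized Haar system is $1$-greedy. Some greedy bases admit no such renorming \cite{DOSZ}. For bidemocratic bases, the constant one was first approached and later attained.

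\begin{theorem}[{\cite[Theorem 4]{DKOSZ}}]
For every $\epsilon>0$, a bidemocratic unconditional basis is $(1+\epsilon)$-greedy for some equivalent norm.
\end{theorem}

\begin{theorem}[{\cite[Theorems 3.4 and 4.2]{AABB}}]\label{thm:AABB}
Let $\XB$ be a bidemocratic quasi-greedy basis of a Banach space $\XX$ whose fundamental function $\varphi$ has the lower regularity property. Then $\varphi$ has a quasi-concave Dini regularization. For every such regularization $\sigma$, there is an equivalent norm on $\XX$ for which $\XB$ has Property~(A), is isometrically bidemocratic, and has fundamental function $\sigma$. If $\XB$ is unconditional, it can be made $1$-greedy as well.
\end{theorem}

This theorem of Albiac, Ansorena, Berasategui and Bern\'a settled the question on the Haar system. Marcos and Ansorena \cite{MA} have since shown that Property~(A) and $1$-greediness can be reached without the regularity assumption. Our proof does not use regularity either, but that improvement is theirs. We have seen only excerpts of \cite{MA} and none of its proofs. So the comparison below is with \cite{AABB}, and we cannot exclude some overlap with the method of \cite{MA}.

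The aim of this note is to make the proof of Theorem~\ref{thm:AABB} short and elementary. The norm of \cite{AABB} is a supremum of sums of two terms. The first is a weighted sum of the coefficients of $f$ over a set $A$. The second is the action of a functional $h$ on the part of $f$ lying outside $A$ and outside a greedy set $B$ of $h$. One then shows that adding a largest coefficient of $f$ to $A$ gains more in the first term than it loses in the second. We borrow this plan, which has a precursor in \cite{DKOSZ}.

In \cite{AABB} the weight comes from the fundamental function, so the gain and the loss are unrelated quantities. Comparing them takes a Dini regularization, the quasi-greediness of the dual basis and a Lorentz-type embedding, and the equivalence of the norms takes a theorem on norming subspaces. We take the weight from $h$ itself: it is twice the mean modulus of the coefficients of $h$ on $B$. The gain and the loss are then measured by the same number, namely the next coefficient of $h$, and all those tools can be dropped. The fundamental function plays no part in this step and is adjusted afterwards.

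Two more ideas are borrowed. The adjustment of the fundamental function by a maximum with a Marcinkiewicz norm is from \cite[Theorem 2.1]{DOSZ}. Our upper estimate compares a greedy set of a vector with one of a functional, as in the duality arguments of \cite[Section 5]{DKKT}.

Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:main} contains the renorming, and Section~\ref{sec:greedy} specializes it to greedy bases and to the Haar system, which completes the proof of Theorem~\ref{thm:AABB}. Section~\ref{sec:dual} is not needed for that proof. It treats the unconditional case by a different argument and answers \cite[Question 7.1]{AABB}. Section~\ref{sec:open} records an open problem.

\section{Preliminaries}\label{sec:prelim}\noindent
Let $\XX$ be an infinite-dimensional real or complex Banach space. A \emph{basis} of $\XX$ is a bounded family $\XB=(\xx_n)_{n\in\Nt}$ with dense span that has a bounded family $\XB^*=(\xx_n^*)_{n\in\Nt}$ of biorthogonal functionals. A \emph{sign} is a scalar of modulus one. For $f\in\XX$, $h\in\XX^*$ and a finite set $A\subset\Nt$ we write
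\begin{gather*}
f_n=\xx_n^*(f),\qquad h_n=h(\xx_n),\qquad S_Af=\sum_{n\in A}f_n\,\xx_n,\\
\Sigma_A(f)=\sum_{n\in A}\abs{f_n},\qquad \Sigma_A(h)=\sum_{n\in A}\abs{h_n}.
\end{gather*}
Given signs $\varepsilon=(\varepsilon_n)_{n\in A}$, we put $\Ind_{\varepsilon,A}=\sum_{n\in A}\varepsilon_n\xx_n$ and $\Ind^*_{\varepsilon,A}=\sum_{n\in A}\varepsilon_n\xx_n^*$. We omit $\varepsilon$ when all the signs are $1$.

A finite set $G$ is a \emph{greedy set} of $f$ if $\abs{f_k}\le\abs{f_n}$ whenever $n\in G$ and $k\notin G$. In that case, if $G\neq\emptyset$,
\begin{equation}\label{eq:mean}
\abs{f_k}\le \Sigma_G(f)/\abs{G},\qquad k\notin G.
\end{equation}
The same definition and inequality apply to functionals. If the coefficients tend to zero, as they do for every $f\in\XX$, then each greedy set, including the empty one, can be enlarged to a greedy set with one more point. The basis is \emph{quasi-greedy} if there is a constant $C_q$ such that
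\begin{equation}\label{eq:QG}
\norm{f-S_Gf}\le C_q\norm{f},\qquad f\in\XX,\ G\text{ a greedy set of }f.
\end{equation}

The \emph{fundamental functions} of $\XB$ and $\XB^*$ are
\[
\varphi(m)=\sup_{\abs{A}\le m,\ \varepsilon}\norm{\Ind_{\varepsilon,A}},\qquad
\psi(m)=\sup_{\abs{A}\le m,\ \varepsilon}\norm{\Ind^*_{\varepsilon,A}}.
\]
The basis is \emph{bidemocratic} if $\varphi(m)\psi(m)\le C_b\,m$ for some $C_b$ and all $m$, and \emph{isometrically bidemocratic} if we can take $C_b=1$. A suitable choice of signs gives $\Sigma_A(f)\le\psi(\abs{A})\norm{f}$ and $\Sigma_B(h)\le\varphi(\abs{B})\norm{h}$. Hence a bidemocratic basis satisfies
\begin{equation}\label{eq:BD}
\frac1m\,\Sigma_A(f)\,\Sigma_B(h)\le C_b\norm{f}\norm{h},\qquad \abs{A}=\abs{B}=m\ge1.
\end{equation}

We write $\lesssim$ and $\approx$ for inequality and equality up to constant factors. A positive sequence $\sigma$ is \emph{quasi-concave} if $\sigma(m)$ and $m/\sigma(m)$ are nondecreasing. The sequence $\varphi$ is quasi-concave, since $m\Ind_{\varepsilon,A}=\sum_{n\in A}\Ind_{\varepsilon,A\setminus\{n\}}$ when $\abs{A}=m+1$. We say that $\sigma$ has the \emph{lower regularity property} (LRP) if $\sigma(rm)\ge2\sigma(m)$ for some $r\in\NN$ and all $m$. It has the \emph{upper regularity property} (URP) if $m/\sigma(m)$ has the LRP. A \emph{Dini regularization} of $\varphi$ is a sequence $\sigma\approx\varphi$ with $\sigma(m)-\sigma(m-1)\approx\sigma(m)/m$, where $\sigma(0)=0$.

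An unconditional basis is \emph{lattice $1$-unconditional} if $\norm{f}\le\norm{g}$ whenever $\abs{f_n}\le\abs{g_n}$ for all $n$. By convexity, this holds as soon as every change of signs $M_\varepsilon\colon\xx_n\mapsto\varepsilon_n\xx_n$ is an isometry. Every unconditional basis has this property for the equivalent norm $\sup_\varepsilon\norm{M_\varepsilon f}$.

Finally, $\XB$ has \emph{Property~(A)} if
\[
\norm{g+\Ind_{\varepsilon,A}}\le\norm{g+\Ind_{\delta,B}}
\]
for all signs $\varepsilon$ and $\delta$, whenever $\abs{A}\le\abs{B}$, $\sup_n\abs{g_n}\le1$, and the sets $A$, $B$ and $\supp(g)=\{n\colon g_n\ne0\}$ are pairwise disjoint. The next lemma is well known (cf.\ \cite[Theorem 3.4]{AW}).

\begin{lemma}\label{lem:A}
Suppose that
\begin{equation}\label{eq:A}
\norm{g+\varepsilon\xx_i}\le\norm{g+\delta\xx_j}
\end{equation}
for all $g\in\XX$ with $\sup_n\abs{g_n}\le1$, all $i,j\notin\supp(g)$, equal or not, and all signs $\varepsilon,\delta$. Then $\XB$ has Property~(A). If $\XB$ is also lattice $1$-unconditional, then it is $1$-greedy.
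\end{lemma}

\begin{proof}
The case $i=j$ gives $2\norm{g}\le\norm{g-\delta\xx_j}+\norm{g+\delta\xx_j}\le2\norm{g+\delta\xx_j}$. So the norm never decreases if we replace the points of $A$ by points of $B$ one at a time and then add the remaining points of $B$.

For the second assertion, let $G\ne\emptyset$ be a greedy set of $f$, and let $y$ be supported on a set $E$ with $\abs{E}=\abs{G}$. Put $t=\min_{n\in G}\abs{f_n}$ and $g=f-S_{G\cup E}f$. Then
\[
\norm{f-S_Gf}\le\norm{g+t\Ind_{E\setminus G}}\le\norm{g+t\Ind_{G\setminus E}}\le\norm{f-y},
\]
by Property~(A) in the middle and by the lattice property at both ends.
\end{proof}

\section{A renorming for quasi-greedy bases}\label{sec:main}\noindent
The substance of the theorem is in the following proposition, which makes no mention of fundamental functions.

\begin{proposition}\label{prop:key}
Let $\XB$ be a bidemocratic quasi-greedy basis of $\XX$. Then there is an equivalent norm $N$ on $\XX$ that satisfies \eqref{eq:A}.
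\end{proposition}

\begin{proof}
Suppose first that some $h\in\XX^*$ has infinitely many coefficients bounded away from zero. Choosing $B$ among them in \eqref{eq:BD} gives $\sum_n\abs{f_n}\lesssim\norm{f}$. The reverse estimate holds on the span of $\XB$, hence on $\XX$. So $N(f)=\sum_n\abs{f_n}$ will do.

We may therefore assume that the coefficients of every functional tend to zero. Call $(h,A,B)$ \emph{admissible} if $\norm{h}\le1$, $B$ is a greedy set of $h$, and $\abs{A}=\abs{B}=m\ge1$. Define $N$ as the supremum, over all admissible triples, of the seminorms
\begin{equation}\label{eq:norm}
p_{h,A,B}(f)=\frac2m\,\Sigma_A(f)\,\Sigma_B(h)+\abs{h(f-S_{A\cup B}f)}.
\end{equation}

\smallskip\noindent\emph{Step 1: $N$ is an equivalent norm.}
Taking $A=B=\{b\}$ gives
\[
N(f)\ge2\abs{h_bf_b}+\abs{h(f)-h_bf_b}\ge\abs{h(f)},
\]
so $N(f)\ge\norm{f}$. Conversely, given an admissible triple, choose a greedy set $G$ of $f$ with $\abs{G}=m$ and write
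\[
h(f-S_{A\cup B}f)=h(f-S_Gf)+\sum_{n\in G\setminus(A\cup B)}h_nf_n-\sum_{n\in(A\cup B)\setminus G}h_nf_n.
\]
By \eqref{eq:mean}, we have $\abs{h_n}\le\Sigma_B(h)/m$ in the first sum and $\abs{f_n}\le\Sigma_G(f)/m$ in the second. By \eqref{eq:BD}, their moduli are at most $C_b\norm{f}$ and $2C_b\norm{f}$, respectively. The first term of \eqref{eq:norm} is at most $2C_b\norm{f}$, so \eqref{eq:QG} yields $N(f)\le(C_q+5C_b)\norm{f}$.

\smallskip\noindent\emph{Step 2: if $\abs{f_i}=1=\max_n\abs{f_n}$, then the triples with $i\in A$ suffice to compute $N(f)$.}
Let $(h,A,B)$ be admissible with $i\notin A$. Choose $b\notin B$ so that $B\cup\{b\}$ is a greedy set of $h$, and pass to the admissible triple $(h,A\cup\{i\},B\cup\{b\})$. Put $u=\Sigma_A(f)$, $v=\Sigma_B(h)$ and $\beta=\abs{h_b}$. Since $u\le m$ and $v\ge m\beta$,
\[
\frac{(u+1)(v+\beta)}{m+1}-\frac{uv}{m}=\beta+\frac{(m-u)(v-m\beta)}{m(m+1)}\ge\beta.
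\]
So the first term of \eqref{eq:norm} gains at least $2\beta$. The set $A\cup B$ acquires at most two points. They lie outside $B$, so each satisfies $\abs{h_nf_n}\le\beta$, and the second term loses at most $2\beta$.

\smallskip\noindent\emph{Step 3: $N$ satisfies \eqref{eq:A}.}
Let $f=g+\varepsilon\xx_i$ and $f'=g+\delta\xx_j$ be as in \eqref{eq:A}, and let $(h,A,B)$ be admissible with $i\in A$. Let $A'$ be the image of $A$ under the transposition of $i$ and $j$. Then $\Sigma_{A'}(f')=\Sigma_A(f)$. Since $j\in A'$ and $g_i=g_j=0$,
\[
f'-S_{A'\cup B}f'=g-S_{A\cup B}\,g=f-S_{A\cup B}f.
\]
Hence $p_{h,A,B}(f)=p_{h,A',B}(f')\le N(f')$. By Step 2, $N(f)\le N(f')$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\XB$ be a bidemocratic quasi-greedy basis of $\XX$, and let $\sigma\approx\varphi$ be quasi-concave (for instance, $\sigma=\varphi$). Then there is an equivalent norm on $\XX$ for which $\XB$ has Property~(A), is isometrically bidemocratic, and has fundamental function $\sigma$.
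\end{theorem}

\begin{proof}
Take $N$ from Proposition~\ref{prop:key}, and $c>0$ so small that $cN(\Ind_{\varepsilon,D})\le\sigma(\abs{D})$ for all $\varepsilon$ and $D$. Define
\[
\norm{f}_\sigma=\sup_{A\neq\emptyset}\frac{\sigma(\abs{A})}{\abs{A}}\,\Sigma_A(f),\qquad
\Nnorm{f}=\max\{\norm{f}_\sigma,\,cN(f)\}.
\]
Since $\sigma(m)\psi(m)\lesssim m$, we have $\norm{f}_\sigma\lesssim\norm{f}$, so $\Nnorm{\cdot}$ is an equivalent norm. The quantity $\norm{f}_\sigma$ depends only on the moduli of the coefficients, and not on their order. Thus $\Nnorm{\cdot}$ satisfies \eqref{eq:A}, and Property~(A) follows from Lemma~\ref{lem:A}.

Quasi-concavity gives $\norm{\Ind_{\varepsilon,D}}_\sigma=\sigma(\abs{D})$, so the new fundamental function is $\sigma$. Finally,
\[
\abs{\Ind^*_{\varepsilon,A}(f)}\le\Sigma_A(f)\le\frac{\abs{A}}{\sigma(\abs{A})}\Nnorm{f},
\]
so the new fundamental function of $\XB^*$ is at most $m/\sigma(m)$.
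\end{proof}

Theorem~\ref{thm:main} applies to every quasi-concave Dini regularization of $\varphi$. Their existence under the LRP, which is part of Theorem~\ref{thm:AABB}, is the following standard fact. The renorming does not use it.

\begin{lemma}\label{lem:Dini}
If $\tau$ is quasi-concave and has the LRP, then $\sigma(m)=\sum_{k=1}^m\tau(k)/k$ is a quasi-concave Dini regularization of $\tau$.
\end{lemma}

\begin{proof}
Since $\tau(k)/k$ is nonincreasing, $\sigma$ is quasi-concave and $\sigma\ge\tau$. Let $r\ge2$ be as in the LRP, and let $j\ge0$. The integers $k$ with $mr^{-j-1}<k\le mr^{-j}$ satisfy $\tau(k)\le2^{-j}\tau(m)$, and their reciprocals add up to at most $r$. Summing over $j$ gives $\sigma\le2r\tau$. Hence $\sigma(m)-\sigma(m-1)=\tau(m)/m\approx\sigma(m)/m$.
\end{proof}

\section{Renorming spaces with greedy bases}\label{sec:greedy}\noindent
The construction respects changes of signs, so the unconditional case needs no further work.

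\begin{theorem}\label{thm:greedy}
Let $\XB$ be a bidemocratic unconditional basis of $\XX$, and let $\sigma\approx\varphi$ be quasi-concave. Then there is an equivalent norm on $\XX$ for which $\XB$ is $1$-greedy, lattice $1$-unconditional and isometrically bidemocratic, and has fundamental function $\sigma$.
\end{theorem}

\begin{proof}
We may start from a norm for which every $M_\varepsilon$ is an isometry. If $(h,A,B)$ is admissible, then so is $(h\circ M_\varepsilon,A,B)$, and
\[
p_{h,A,B}(M_\varepsilon f)=p_{h\circ M_\varepsilon,A,B}(f).
\]
So $N$ is invariant under changes of signs. The same is plainly true of $\sum_n\abs{f_n}$ and $\norm{f}_\sigma$. Thus the norm built in Theorem~\ref{thm:main} is lattice $1$-unconditional, and Lemma~\ref{lem:A} applies.
\end{proof}

This completes the proof of Theorem~\ref{thm:AABB}. The version for greedy bases with the LRP and the URP \cite[Theorem 4.3]{AABB} follows from Lemma~\ref{lem:Dini} and the next corollary.

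\begin{corollary}
The conclusion of Theorem~\ref{thm:greedy} holds for every greedy basis whose fundamental function has the URP.
\end{corollary}

\begin{proof}
Such a basis is unconditional \cite{KT} and bidemocratic \cite[Proposition 4.4]{DKKT}. We recall why the latter holds. By unconditionality and democracy, the $k$th largest modulus of the coefficients of $f$ is $\lesssim\norm{f}/\varphi(k)$. Lemma~\ref{lem:Dini}, applied to $\tau(m)=m/\varphi(m)$, then gives $\psi(m)\lesssim\sum_{k\le m}1/\varphi(k)\lesssim m/\varphi(m)$.
\end{proof}

\subsection{The Haar system}
Let $1<p<\infty$ and $1/p+1/p'=1$. The normalized Haar system $\Ht_p$ is a greedy basis of $L_p=L_p[0,1]$ with fundamental function equivalent to $m^{1/p}$ \cite{Tem}. Its dual basis is $\Ht_{p'}$, so it is bidemocratic. Theorem~\ref{thm:greedy} therefore recovers the solution in \cite{AABB} to the problem of Albiac and Wojtaszczyk.

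\begin{corollary}
For $1<p<\infty$, there is an equivalent norm on $L_p$ for which $\Ht_p$ is $1$-greedy, lattice $1$-unconditional and isometrically bidemocratic, and has fundamental function $m^{1/p}$.
\end{corollary}

\section{Renormings in duality}\label{sec:dual}\noindent
Theorem~\ref{thm:greedy} has a second proof, which uses nothing from Section~\ref{sec:main} and also handles the dual basis. It rests on a strengthening of Property~(A) that passes to polars. The averaging involved is reminiscent of Halperin's level functions \cite{Hal}.

Let $\Ct$ be the cone of finitely supported nonnegative families on $\Nt$, with the pairing $\ip{h}{f}=\sum_nh_nf_n$. A \emph{peak} of $f\in\Ct$ is an index at which $f$ attains its maximum. We consider two operations on $f\in\Ct$.
\begin{itemize}
\item For a finite set $E\ne\emptyset$, the family $P_Ef$ is obtained by replacing the entries indexed by $E$ with their mean. This is \emph{allowed} if every point of $E$ is a peak of $P_Ef$.
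\item For $i\ne j$, the family $T_{ij}f$ has the entry $f_i$ at $j$, vanishes at $i$, and agrees with $f$ elsewhere. This is \emph{allowed} if $i$ is a peak of $f$.
\end{itemize}
Note that $\ip{h}{P_Ef}=\ip{P_Eh}{f}$ and $\ip{h}{T_{ij}f}=\ip{T_{ji}h}{f}$. We call a set $K\subset\Ct$ \emph{stable} if it is closed under the allowed operations.

\begin{lemma}\label{lem:polar}
If $K$ is stable, then so is $K^\circ=\{f\in\Ct\colon\ip{h}{f}\le1\text{ for all }h\in K\}$.
\end{lemma}

\begin{proof}
Fix $h\in K$ and a finite set $D\ne\emptyset$. Among the sets $E$ with $D\subset E\subset D\cup\supp(h)$, choose one on which the mean $\mu$ of $h$ is largest. Then $h\le\mu$ off $E$ and $h\ge\mu$ on $E\setminus D$. The first inequality shows that $P_E$ is allowed, so $h':=P_Eh\in K$. The second shows that if $g\in\Ct$ attains its maximum $t$ at every point of $D$, then
\[
\ip{h'-h}{g}=\sum_{n\in E}(\mu-h_n)(g_n-t)\ge0.
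\]
Now let $f\in K^\circ$. If $P_D$ is allowed for $f$, then, as $h'$ is constant on $D$,
\[
\ip{h}{P_Df}\le\ip{h'}{P_Df}=\ip{h'}{f}\le1.
\]
If $T_{ij}$ is allowed for $f$, take $D=\{j\}$. Then $j$ is a peak of both $T_{ij}f$ and $h'$, so
\[
\ip{h}{T_{ij}f}\le\ip{h'}{T_{ij}f}=\ip{T_{ji}h'}{f}\le1.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:dual}
In Theorem~\ref{thm:greedy}, the norm can be chosen so that, in addition, $\XB^*$ is a $1$-greedy basis of its closed span for the dual norm.
\end{theorem}

\begin{proof}
We may assume that $\XB$, and hence $\XB^*$, is lattice $1$-unconditional. Regard $h\in\Ct$ as the functional $\sum_nh_n\xx_n^*$, and let $h^\flat$ be $h$ with the entries at its peaks replaced by zero. Put
\[
K=\bigl\{h\in\Ct\colon\|h^\flat\|\le1\text{ and }\Sigma_A(h)\le\sigma(\abs{A})\text{ for all finite }A\bigr\}.
\]
This set is stable. The first condition is preserved because an allowed operation does not increase any entry of $h^\flat$. The second is preserved because $P_Eh$ is an average of permutations of $h$, and $T_{ij}h$ is dominated by a permutation of $h$.

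The set $K$ is bounded in $\XX^*$: if $0\ne h\in K$ has $m$ peaks, then its maximum is at most $\sigma(m)/m$, so $\norm{h}\le1+\sigma(m)\psi(m)/m\lesssim1$. Also, $K$ contains every $h\in\Ct$ with $\norm{h}\le\min\{1,\inf_m\sigma(m)/\varphi(m)\}$. Hence
\[
\Nnorm{f}=\sup_{h\in K}\sum_nh_n\abs{f_n}
\]
is an equivalent norm on $\XX$ for which $\XB$ and $\XB^*$ are lattice $1$-unconditional. If $\abs{D}=m$, then $\frac{\sigma(m)}{m}\Ind^*_D\in K$ by quasi-concavity. It follows that $\Nnorm{\Ind_D}=\sigma(m)$ and that $\Ind_D^*$ has dual norm at most $m/\sigma(m)$. So the fundamental function is $\sigma$, and $\XB$ is isometrically bidemocratic.

The unit balls of $\Nnorm{\cdot}$ and of its dual norm meet $\Ct$ in $K^\circ$ and $K^{\circ\circ}$, respectively. Both sets are stable by Lemma~\ref{lem:polar}. Closure under the allowed maps $T_{ij}$ gives \eqref{eq:A}, for either norm, when $g\in\Ct$ and $\varepsilon=\delta=1$. The general case follows by the lattice property and density. By Lemma~\ref{lem:A}, both bases are $1$-greedy.
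\end{proof}

Applied to the Haar system, this answers \cite[Question 7.1]{AABB} affirmatively.

\begin{corollary}
For $1<p<\infty$, there is an equivalent norm on $L_p$ for which $\Ht_p$ is $1$-greedy, and such that $\Ht_{p'}$ is $1$-greedy for the dual norm on $L_{p'}$.
\end{corollary}

\section{An open problem}\label{sec:open}\noindent
The map $T_{ij}$ erases the coefficient at $j$, whatever its size, so the argument of Section~\ref{sec:dual} is tied to unconditionality. We do not know whether Theorem~\ref{thm:main} has a self-dual form.

\begin{question}
Let $\XB$ be a bidemocratic quasi-greedy basis of $\XX$. Is there an equivalent norm on $\XX$ for which $\XB$ has Property~(A), and such that $\XB^*$ has Property~(A) for the dual norm?
\end{question}

\end{document}
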